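\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\KG}{(\mathbb K_G,\theta(\boldsymbol q))}
\newcommand{\q}{\boldsymbol q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ee}{\mathrm e}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\M}{\mathrm M}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
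\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dep}{dep}

\begin{document}
\title{Complete harmonic metrics of $G$-Higgs bundles in the Hitchin section on arbitrary Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the split real form of any complex simple Lie group. We introduce a notion of completeness for harmonic metrics of $G$-Higgs bundles in the Hitchin section. On a hyperbolic Riemann surface, every such Higgs bundle has exactly one complete harmonic metric compatible with the $G$-structure, with no condition on the holomorphic differentials. This metric weakly dominates the Fuchsian one. Weak domination alone does not give uniqueness when $G$ has rank at least two. On the remaining Riemann surfaces we determine exactly when a harmonic metric exists, and show that there is then a unique complete one.

\medskip\noindent
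\textbf{Keywords:} Higgs bundles, harmonic metrics, Hitchin section, Riemann domains.\\
\textbf{MSC:} 53C07, 58E20, 32E10.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a connected Riemann surface with canonical bundle $K$. A Hermitian metric $h$ on a Higgs bundle $(E,\theta)$ over $X$ is \emph{harmonic} if
\[
F(h)+[\theta,\theta^{*h}]=0 .
\]
For compact $X$, existence and uniqueness are governed by stability \cite{Hit87,Sim88}. On an open surface a Higgs bundle may have no harmonic metric, or infinitely many.

Let $G$ be the split real form of a complex simple Lie group of rank $r$, with exponents $m_1,\dots,m_r$. To each $\q\in\bigoplus_iH^0(X,K^{m_i+1})$, Hitchin \cite{Hit92} attached a $G$-Higgs bundle $\KG$. These bundles form the \emph{Hitchin section}. If $X$ is hyperbolic, its complete metric $g_X$ of curvature $-1$ induces a harmonic metric $h_X$ for $\q=0$. Li and Mochizuki \cite{LM24} asked whether $\KG$ has a harmonic metric compatible with the $G$-structure on a given open surface, and whether a unique best one can be singled out. They and Ma obtained the following answer, using the weak domination property found by Li \cite{Li19} and recalled in Section~\ref{sec:dom}.

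\begin{theorem}[\cite{LM24,Ma24}]\label{thm:old}
Let $G$ be one of $\mathrm{SL}(n,\mathbb R)$, $\mathrm{Sp}(2n,\mathbb R)$, $\mathrm{SO}_0(n,n-1)$, $\mathrm{SO}_0(n,n)$, and let $X$ be non-compact and hyperbolic. Then $\KG$ has a compatible harmonic metric which weakly dominates $h_X$. It is unique if $\q$ is bounded with respect to $g_X$.
\end{theorem}

The case $\mathrm{SO}_0(n,n)$ is due to Ma. Li and Mochizuki asked whether boundedness can be dropped, and what happens on $\C$ and $\C^*$. For arbitrary growth of $\q$, a canonical metric was known for $\mathrm{SL}(2,\mathbb R)$ \cite{Wan92,WA94} and for cyclic Higgs bundles \cite{LM25}; see \cite{Miy26} for an extension of the latter. There the metric is diagonal, and it is singled out by the completeness of the ratios of its entries. On $\C$ and $\C^*$, existence was known for generically regular semisimple $\mathrm{SL}(n,\mathbb R)$-Higgs fields \cite{LM23}. Fujioka \cite{Fuj24} settled it for $\mathrm{SL}(3,\mathbb R)$ and polynomial differentials.

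We define completeness without assuming that the metric is diagonal. Locally $\theta(\q)=\Theta\,dz$, where $\Theta$ lies in the Kostant slice $S$. Given a compatible metric $h$, let $\delta_h$ be the radius of the largest $h$-ball around $\Theta$ on which one can conjugate back into $S$ holomorphically (Definition~\ref{def:complete}). Then $\delta_h^2|dz|^2$ is a conformal metric on $X$. We call $h$ \emph{complete} if this metric is complete. For $\mathrm{SL}(2,\mathbb R)$ this is Wan's condition.

\begin{theorem}\label{thm:main}
Let $G$ be any split real simple Lie group and $X$ any hyperbolic Riemann surface. For every $\q$, the Higgs bundle $\KG$ has a unique complete compatible harmonic metric $h_{\q}$. Moreover:
\begin{enumerate}
\item[(i)] $h_{\q}$ weakly dominates $h_X$;
\item[(ii)] if $\q$ is bounded with respect to $g_X$, every compatible harmonic metric which weakly dominates $h_X$, even up to a constant, equals $h_{\q}$;
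\item[(iii)] for any increasing exhaustion of $X$ by domains $X_j$, the complete metrics on $X_j$ converge to $h_{\q}$ in $C^\infty_{\mathrm{loc}}$.
\end{enumerate}
\end{theorem}

This contains Theorem~\ref{thm:old} (see Remark~\ref{rem:compare}) and covers the exceptional groups. Completeness cannot be replaced by weak domination, so the question on boundedness has a negative answer in its original form.

\begin{theorem}\label{thm:counter}
Let $r\ge2$ and $X=\{|z|>1\}$. There is a $\q$, constant in the coordinate $z$, for which $\KG$ has uncountably many compatible harmonic metrics that weakly dominate $h_X$.
\end{theorem}

Next let $X=\C$. Write $\ft$ for a Cartan subalgebra, $W$ for the Weyl group, and $W_i$ for the stabilizer of the fundamental weight $\varpi_i$. We regard $\q$ as a holomorphic map $\C\to\ft/W$. An \emph{$i$-lift} of $\q$ is a holomorphic lift $\lambda\colon\C\to\ft/W_i$. It defines entire functions $c_j$ by
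\begin{equation}\label{eq:cj}
\prod_{\alpha>0}\bigl(\tau+\alpha(\lambda(z))\bigr)^{\varpi_i(\check\alpha)}=\sum_j c_j(z)\,\tau^j .
\end{equation}
Call the lift \emph{obstructing} if $c_0\equiv0$ and each $c_j$ is a polynomial of degree at most $j$.

\begin{theorem}\label{thm:plane}
For any $G$ and any $\q$ on $\C$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\KG$ has a harmonic metric, not necessarily compatible;
\item[(b)] $\KG$ has a unique complete compatible harmonic metric;
\item[(c)] $\q$ has no obstructing $i$-lift for any $i$.
\end{enumerate}
They hold whenever $\q$ is not polynomial.
\end{theorem}

The surfaces $\C^*$, $\mathbb P^1$ and the tori are treated in Corollary~\ref{cor:other}.

\begin{remark}
For $\mathrm{SL}(n,\mathbb R)$, a lift is a factorization $\det(t-\Theta)=p_1p_2$ into non-constant monic polynomials with entire coefficients. The left side of \eqref{eq:cj} is then $\prod(\tau+a-b)$, taken over the roots $a$ of $p_1$ and $b$ of $p_2$. For eigenvalues $2\phi,-\phi,-\phi$, the lifts with $c_0\equiv0$ give $\tau(\tau\pm3\phi)$. So a harmonic metric exists unless $\phi$ is a polynomial of degree at most one. This recovers Fujioka's theorem on $\C$. The implication (a)$\Rightarrow$(b) answers his question about metrics that are not compatible.
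\end{remark}

As an application, we extend the energy estimate of \cite{Li19,LM24,Ma24} to every $G$ (Theorem~\ref{thm:energy}).

The key observation is that $\delta_h$ is the boundary distance of a Stein Riemann domain. By Oka's lemma, $-\log\delta$ is plurisubharmonic. This makes $\delta_h^2|dz|^2$ a metric of curvature bounded below, which gives existence. It also makes $\log\delta$ concave along geodesics of metrics, which gives uniqueness. The exhaustion scheme follows \cite{LM24}, the use of the Cheng--Yau maximum principle follows \cite{LM25}, and the last step on $\C$ adapts the stability argument of \cite{UY86,Sim88,Moc20}.

\subsection*{Organization}
Section~\ref{sec:prelim} collects known facts, and Section~\ref{sec:dom} proves weak domination for all $G$. Section~\ref{sec:complete} introduces completeness. Sections~\ref{sec:exist} and~\ref{sec:unique} prove Theorems~\ref{thm:main} and~\ref{thm:counter}. Section~\ref{sec:plane} proves Theorem~\ref{thm:plane}, and Section~\ref{sec:app} contains the applications.

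\section{Preliminaries}\label{sec:prelim}

\subsection{Preliminaries on the Hitchin section}

Let $\fg$ be the complexified Lie algebra of $G$, with adjoint group $G^{\C}$ and Killing form $\kappa$. Fix a compact real form $\{y^*=-y\}$ and put $\langle y,y'\rangle=\kappa(y,y'^*)$. Let $\fb=\ft\oplus\fn$ be a Borel subalgebra with $\ft^*=\ft$ as subspaces of $\fg$, and let $N=\exp\fn$. The simple roots are $\alpha_1,\dots,\alpha_r$.

Define $x\in\ft$ by $\alpha_i(x)=1$, so that $2x=\sum_{\alpha>0}\check\alpha$. Choose $f_i\in\fg_{-\alpha_i}$ such that $f=\sum f_i$ and $e=f^*$ satisfy $[e,f]=x$. Applying $\varpi_i$ and $\kappa(x,\cdot)$ gives
\begin{equation}\label{eq:fi}
(\varpi_i,\alpha_i)|f_i|^2=\varpi_i(x),\qquad \sum_i|f_i|^2\alpha_i=\kappa(x,\cdot).
\end{equation}
The Kostant slice is $S=f+\fg^e$, where $\fg^e$ is the centralizer of $e$. We call $\lambda\in\ft$ an \emph{eigenvalue} of $y\in\fg$ if all invariant polynomials agree at $y$ and $\lambda$. We use the following results \cite{Kos63,Kos78}; for (K3) see also \cite{DG02}.
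\begin{enumerate}
\item[(K1)] The map $S\to\ft/W$ is an isomorphism. Each $s\in S$ is regular, and $\fg=[s,\fg]\oplus\fg^e$.
\item[(K2)] The map $N\times S\to f+\fb$, $(n,s)\mapsto\Ad(n)s$, is an isomorphism.
\item[(K3)] If $y$ is regular with eigenvalue $\lambda$, there is a unique Borel subalgebra $\fb(y,\lambda)=\Ad(k)\fb$ with $\Ad(k)^{-1}y\in\lambda+\fn$. It depends holomorphically on $(y,\lambda)$.
\end{enumerate}

By \cite{Hit92}, there is an involution $\sigma$ of $\fg$ with $\sigma=-1$ on $S$ which commutes with $*$ and defines the split form. Write $\fg=\fh\oplus\fm$ for its $\pm1$ eigenspaces. Then $x\in\fh$, $\dim\fm=\dim\fh+r$, and $\fm$ contains a $*$-stable Cartan subalgebra $\mathfrak a$ of $\fg$. For $y\in\fm$, the two blocks $\fh\to\fm$ and $\fm\to\fh$ of $\ad y$ are transposes up to sign. Counting ranks gives
\begin{equation}\label{eq:inj}
y\in\fm\text{ is regular}\iff \ad y\text{ is injective on }\fh .
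\end{equation}
Let $H\subset G^{\C}$ be the connected complex subgroup with Lie algebra $\fh$, and $H_c$ its unitary part.

The bundle $\mathbb K_G$ is the $H$-bundle induced from $K$ by $\tau\mapsto\tau^x$. In a coordinate $z$, the Higgs field is $\Theta\,dz$ for a holomorphic map $\Theta$ into $S$, and the components of $\Theta-f$ are the $q_i$. In another coordinate $z'$, with $\tau=dz/dz'$, it is given by $\tau\Ad(\tau^x)\Theta$.

A \emph{metric} $h$ is locally a smooth map $k$ into $G^{\C}$, modulo the maximal compact subgroup acting on the left. It induces the norm $|v|_h=|kv|$ on each $\fg$-module with an invariant Hermitian structure. It is \emph{compatible} if $k$ can be chosen in $H$. Put $\partial=\partial/\partial z$, $\mathsf h=k^*k$, $\nabla=\partial+\mathsf h^{-1}\partial\mathsf h$, and
\[
\mathcal F(h)=\bar\partial(\mathsf h^{-1}\partial\mathsf h),\qquad E(h)=\mathcal F(h)-[\Theta,\Theta^{*h}] .
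\]
Then $h$ is harmonic if and only if $E(h)=0$.

We write a conformal metric as $2g|dz|^2$ and denote it by $g$. Its curvature is $-g^{-1}\ddb\log g$. It defines a compatible metric $h_g$ by $k=g^{-x/2}$, and $h_X=h_{g_X}$.

\subsection{Preliminaries on differential identities}

For a nowhere zero holomorphic vector $\nu$ in a $\fg$-module,
\begin{equation}\label{eq:boch}
\ddb\log|\nu|_h^2=\frac{\langle\mathcal F(h)\nu,\nu\rangle_h}{|\nu|_h^2}+\frac{|(\nabla\nu)^\perp|_h^2}{|\nu|_h^2},
\end{equation}
where $\perp$ denotes the component orthogonal to $\nu$. Suppose that $h$ is harmonic and that $\nu$ is a highest weight vector, of weight $\varpi$, for some Borel subalgebra. Choose a unitary frame in which that subalgebra is $\fb$, and let $Y$ represent $\Theta$ in it. Then the first term on the right of \eqref{eq:boch} equals
\begin{equation}\label{eq:hw}
\sum_{\alpha}(\varpi,\alpha)\,|Y_\alpha|^2,
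\end{equation}
where the sum is over all roots.

Let $h_1,h_2$ be compatible and write $\mathsf h_2=\mathsf h_1\ee^\xi$. Then $\xi\in\fh$ is $h_1$-Hermitian, and $|\xi|$ is the distance $d(h_1,h_2)$. Let the subscript $\mu$ denote the component in the $\mu$-eigenspace of $\ad\xi$. With norms and $\nabla$ taken for $h_1$, we have the identity (cf.\ \cite{Sim88})
\begin{equation}\label{eq:dist}
\tfrac12\ddb|\xi|^2=\kappa\bigl(\xi,E(h_2)-E(h_1)\bigr)+\sum_\mu\frac{1-\ee^{-\mu}}{\mu}|(\nabla\xi)_\mu|^2+\sum_\mu\mu(\ee^\mu-1)|\Theta_\mu|^2 .
\end{equation}
To check it, put $P=\mathsf h_2^{-1}\partial\mathsf h_2-\mathsf h_1^{-1}\partial\mathsf h_1=\frac{1-\ee^{-\ad\xi}}{\ad\xi}\nabla\xi$. Apply $\bar\partial$ to $\frac12\partial|\xi|^2=\kappa(\xi,P)$, and use $\Theta^{*h_2}=\ee^{-\ad\xi}\Theta^{*h_1}$. In particular, $d(h_1,h_2)^2$ is subharmonic where both metrics are harmonic.

\subsection{Preliminaries on existence of harmonic metrics}

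We apply three results on vector bundles to the adjoint bundle.
\begin{enumerate}
\item[(E1)] On a relatively compact domain with smooth non-empty boundary, a Higgs bundle has a unique harmonic metric with any prescribed smooth boundary value \cite{Don92,LM24}.
\item[(E2)] If $h$ is harmonic on a disc, then on a smaller disc $|\Theta|_h\le C_1M+C_2$. Here $M$ bounds the eigenvalues of $\Theta$, and $C_1,C_2$ depend only on the rank and the radii \cite[Proposition 2.1]{Moc16}.
\item[(E3)] A sequence of harmonic metrics at locally uniformly bounded distance from a fixed metric has a subsequence converging in $C^\infty_{\mathrm{loc}}$ \cite[Proposition 3.6]{LM24}.
\end{enumerate}

\begin{lemma}\label{lem:dir}
If the boundary value in (E1) is compatible, so is the solution.
\end{lemma}
\begin{proof}
Let $h$ be the solution on the adjoint bundle. The function $\log\det h$ is harmonic and vanishes on the boundary, so $\det h=1$.

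Consider the Lie bracket $\beta\in\operatorname{Hom}(\Lambda^2\fg,\fg)$ and the function $|\beta|^2$ on unimodular Hermitian metrics of $\fg$. Its gradient at the standard metric is traceless and commutes with the compact form, so it vanishes. By \cite{KN79}, the minimizers form the $\operatorname{Aut}(\fg)$-orbit of the standard metric, which is also its $G^{\C}$-orbit.

Since $\Theta\cdot\beta=0$, formula \eqref{eq:boch} shows that $\log|\beta|_h$ is subharmonic. It takes the minimal value on the boundary, hence everywhere. So $\mathsf h=\ee^\xi$ with $\xi\in\fg$ Hermitian. Finally, $\sigma(\mathsf h)$ solves the same Dirichlet problem. Thus $\xi\in\fh$.
\end{proof}

We also use the maximum principle of Cheng and Yau \cite{CY75} in the following form.
\begin{enumerate}
\item[(CY)] On a complete surface with curvature bounded below, a smooth function $\phi\ge0$ satisfying $\Delta\phi\ge a\phi^2-b$, with $a>0$ and $b\ge0$, satisfies $\phi^2\le b/a$.
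\end{enumerate}

\section{Weak domination property}\label{sec:dom}

Let $X$ be hyperbolic and put $g=g_X$. By the Iwasawa decomposition, a metric $h$ is represented by
\[
k=\ee^{u/2}g^{-x/2}n,\qquad u=u^*\in\ft,\quad n\in N .
\]
Put $u_i=\varpi_i(u)$. If $v_i$ is a highest weight vector of the fundamental module $V_i$, then $\ee^{u_i}=|v_i|_h^2/|v_i|_{h_X}^2$.

\begin{definition}
The metric $h$ \emph{weakly dominates} $h_X$ if $u_i\le0$ for all $i$. It does so \emph{up to a constant} if all $u_i$ are bounded above.
\end{definition}

\begin{remark}\label{rem:compare}
After a constant rescaling, the Higgs fields of \cite{LM24,Ma24} take values in $(f+\fb)\cap\fm$. By (K2) they are conjugate into $S$ by a unique element of $N$, which lies in $H$ and fixes each $v_i$. For $\mathrm{SL}(n,\mathbb R)$, our definition is that of \cite{LM24}. For $\mathrm{SO}_0(n,n)$ with $n\ge3$, Ma's determinant ratios are
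\[
\ee^{u_1},\ \dots,\ \ee^{u_{n-2}},\quad \ee^{u_{n-1}+u_n},\quad \tfrac12(\ee^{2u_{n-1}}+\ee^{2u_n}).
\]
Thus our condition implies his, and his implies ours up to a constant. The types $B$ and $C$ are similar, and $\mathrm{SO}_0(2,2)$ is treated factor by factor.
\end{remark}

In the unitary frame given by $k$, the Higgs field is
\begin{equation}\label{eq:Y}
Y=\Ad(k)\Theta=g^{1/2}\sum_i\ee^{-\alpha_i(u)/2}f_i+y,\qquad y\in\fb .
\end{equation}
If $h$ is harmonic, then \eqref{eq:fi}, \eqref{eq:boch} and \eqref{eq:hw} give
\begin{equation}\label{eq:toda}
\ddb u_i=\varpi_i(x)\,g\,\bigl(1-\ee^{-\alpha_i(u)}\bigr)+\sum_{\alpha>0}(\varpi_i,\alpha)|y_\alpha|^2+\frac{|(\nabla v_i)^\perp|_h^2}{|v_i|_h^2}.
\end{equation}

\begin{proposition}\label{prop:dom}
Let $h$ be harmonic on a relatively compact domain with non-empty boundary. If $h$ weakly dominates $h_X$ on the boundary, it does so inside.
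\end{proposition}
\begin{proof}
Suppose that $T=\max_{i,z}u_i(z)/\varpi_i(x)$ is positive. It is attained for some $i$ at an interior point. There
\[
u-Tx=\sum_{j\ne i}\bigl(u_j-T\varpi_j(x)\bigr)\check\alpha_j ,
\]
and the coefficients are non-positive. Hence $\alpha_i(u)\ge T>0$. By \eqref{eq:toda}, $\ddb u_i>0$ at a maximum of $u_i$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:bdd}
Suppose that $u_i\le C$ for all $i$ and $|\Theta|_h^2\le Cg$ at some point. Choose the coordinate so that $g=1$ at this point. Then $(k,\Theta)$ lies in a compact subset of $G^{\C}\times S$ depending only on $C$.
\end{lemma}
\begin{proof}
By \eqref{eq:Y}, each $\alpha_i(u)$ is bounded below. The $\varpi_i$ are positive combinations of the simple roots, so each $u_i$ is bounded below. Thus $u$ is bounded, and so is $\Ad(n)\Theta\in f+\fb$. Now apply (K2).
\end{proof}

\section{Completeness}\label{sec:complete}

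\subsection{Set-up}

Consider the $H$-equivariant map
\[
\pi\colon\Omega=H\times S\longrightarrow\fm,\qquad \pi(k,s)=\Ad(k)s .
\]
By (K1), $\fm=[s,\fh]+\fg^e$ for all $s\in S$. Since $\dim\Omega=\dim\fm$, the map $\pi$ is a local biholomorphism. It is algebraic, so its fibres are finite. Its image consists of regular elements.

For $m\in\Omega$, let $\delta(m)$ be the largest radius of an open ball centred at $\pi(m)$ over which $\pi$ has a holomorphic section through $m$. We call the image of this section the \emph{lifted ball}. The function $\delta$ is positive, finite and $H_c$-invariant, and it is $1$-Lipschitz in the charts given by $\pi$. Also
\begin{equation}\label{eq:distort}
\delta(km)\ge\delta(m)/\|\Ad(k)^{-1}\|\qquad(k\in H).
\end{equation}
The automorphism $(k,s)\mapsto(k\tau^{-x},\tau\Ad(\tau^x)s)$ of $\Omega$ covers multiplication by $\tau\in\C^*$. It therefore multiplies $\delta$ by $|\tau|$, and the next definition is independent of the coordinate.

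\begin{definition}\label{def:complete}
For a compatible metric $h$ represented by $k\in H$, put $\delta_h=\delta(k,\Theta)$. We call $h$ \emph{complete} if the continuous conformal metric $\delta_h^2|dz|^2$ is complete.
\end{definition}

If $r=1$, then $\Omega=\{af+be:a\ne0\}$ and $\delta_h=|f|_h$. In this case weak domination implies completeness.

The manifold $\Omega$ is affine, hence Stein. Oka's lemma for Riemann domains (see \cite[Chapter 2]{JP00}) says that \emph{$-\log\delta$ is plurisubharmonic on $\Omega$}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] For Hermitian $\xi\in\fh$, the function $t\mapsto\log\delta(\ee^{t\xi}m)$ is concave.
\item[(b)] For each $\epsilon>0$, the set $\{\delta\ge\epsilon,\ |\pi|\le1/\epsilon\}$ is compact.
\item[(c)] There is $c_1>0$ such that, for all Hermitian $\xi\in\fh$ and $Y=\pi(m)$,
\[
\sum_{|\mu|\ge c_1|\xi|}|Y_\mu|^2\ge\delta(m)^2 ,
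\]
where the $Y_\mu$ are the eigencomponents for $\ad\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The function $\zeta\mapsto-\log\delta(\ee^{\zeta\xi}m)$ is subharmonic on $\C$ and independent of $\operatorname{Im}\zeta$.

(b) Take a sequence $m_j$ in the set with $\pi(m_j)\to Y$. For large $j$, the lifted ball of $m_j$ contains a point over $Y$. The fibre is finite, so along a subsequence this is a fixed point $m$. Then $m_j$ lies in the lifted ball of $m$, and $m_j\to m$.

(c) After conjugating by $H_c$, we may assume that $\xi$ lies in a fixed Cartan subalgebra of $\fh$. This subalgebra has finitely many weights on $\fm$. So for small $c_1$, the weights $\chi$ with $|\chi(\xi)|<c_1|\xi|$ cannot span its dual. Hence $Y'=\sum_{|\mu|<c_1|\xi|}Y_\mu$ commutes with a non-zero element of $\fh$. By \eqref{eq:inj}, $Y'\notin\pi(\Omega)$. Thus $|Y-Y'|\ge\delta(m)$.
\end{proof}

\subsection{The key estimate}

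Put $c_0=\max\{|[y,y^*]|^2:y\in\fm,\ |y|=1\}$.

\begin{lemma}\label{lem:flow}
Let $m\in\Omega$ and $Y=\pi(m)$. As $t\downarrow0$,
\[
\log\delta\bigl(\ee^{t[Y,Y^*]/2}m\bigr)^2\le\log\delta(m)^2+c_0\,t\,\delta(m)^2+O(t^2).
\]
\end{lemma}
\begin{proof}
Let $B$ be the ball of radius $\delta(m)$ about $Y$, and let $\ell\colon B\to\Omega$ be the section through $m$. There is $\eta$ with $|\eta|=\delta(m)$ such that $\gamma(t)=\ell(Y+t\eta)$ has no limit as $t\uparrow1$. Otherwise $\ell$ would extend across every boundary point, and hence to a larger ball. For $k\in H$, the path $k\gamma$ has no limit either. Therefore
\begin{equation}\label{eq:keta}
\delta(km)\le|\Ad(k)\eta| .
\end{equation}

Put $Z=Y+\eta$. We claim that $[Z,\eta^*]=0$. If not, there is $\xi\in\fh$ with $\operatorname{Re}\langle[\xi,Z],\eta\rangle<0$. Near $Z$, the flow of $\xi$ then strictly decreases the distance to $Y$. So there is $\epsilon>0$ such that $\Ad(\ee^{\epsilon\xi})Z\in B$ and $\Ad(\ee^{s\xi})(Y+t\eta)\in B$ for all $s\in[0,\epsilon]$ and all $t<1$ close to $1$. Uniqueness of path lifting gives
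\[
\ee^{\epsilon\xi}\gamma(t)=\ell\bigl(\Ad(\ee^{\epsilon\xi})(Y+t\eta)\bigr).
\]
The right side converges as $t\uparrow1$, a contradiction. This proves the claim.

It follows that $[Y,Y^*]=[Z,Z^*]+[\eta,\eta^*]$, and so
\[
\bigl\langle[[Y,Y^*],\eta],\eta\bigr\rangle=|[Z^*,\eta]|^2-|[Z,\eta]|^2+|[\eta,\eta^*]|^2\le c_0|\eta|^4 .
\]
Now use \eqref{eq:keta} with $k=\ee^{t[Y,Y^*]/2}$.
\end{proof}

\begin{proposition}\label{prop:curv}
Every compatible harmonic metric satisfies
\[
\ddb\log\delta_h^2\le c_0\,\delta_h^2
\]
in the sense of distributions.
\end{proposition}
\begin{proof}
Centre the coordinate at a given point. A holomorphic change of frame removes the terms in $1,z,z^2$ and their conjugates from $\log\mathsf h$. So we may take
\[
k(z)=\exp\bigl(\tfrac12|z|^2F+O(|z|^3)\bigr)\,a(z),
\]
with $a$ a holomorphic map into $H$. Put $m(z)=(a(z),\Theta(z))$ and $Y=\pi(m(0))$. The Hitchin equation at $0$ says that $F=[Y,Y^*]$.

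On the circle $|z|=\rho$, the local Lipschitz property of $\log\delta$ gives
\[
\log\delta_h(z)=\log\delta\bigl(\ee^{\rho^2F/2}m(z)\bigr)+O(\rho^3).
\]
For fixed $\rho$, the map $z\mapsto\ee^{\rho^2F/2}m(z)$ is holomorphic. By Oka's lemma and Lemma~\ref{lem:flow}, the mean of $\log\delta_h^2$ over the circle is at most
\[
\log\delta_h(0)^2+c_0\rho^2\delta_h(0)^2+O(\rho^3).
\]
Hence $\log\delta_h^2-C|z|^2$ is superharmonic on any disc where $C>c_0\delta_h^2$. Since $\delta_h$ is continuous, the proposition follows.
\end{proof}

\section{Existence of harmonic metrics}\label{sec:exist}

\begin{lemma}\label{lem:conv}
Let $h_j$ be compatible harmonic metrics on an exhaustion of $X$. If the $\delta_{h_j}$ are locally uniformly bounded below by positive constants, a subsequence converges in $C^\infty_{\mathrm{loc}}$.
\end{lemma}
\begin{proof}
By (E2), the norms $|\Theta|_{h_j}$ are locally uniformly bounded. By Lemma~\ref{lem:basic}(b), the points $(k_j,\Theta)$ stay locally in a compact subset of $\Omega$. Apply (E3).
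\end{proof}

\begin{proposition}\label{prop:exist}
For every $\q$ on the unit disc $\D$, there is a compatible harmonic metric $h$ which weakly dominates $h_{\D}$ and satisfies $\delta_h^2\ge g_{\D}/c_0$.
\end{proposition}
\begin{proof}
Exhaust $\D$ by smaller discs $\D_j$. For any conformal metric $g$,
\[
\delta_{h_g}=g^{1/2}\,\delta\bigl(1,\ g^{-1/2}\Ad(g^{-x/2})\Theta\bigr),
\]
and the second argument tends to $f$ as $g\to\infty$. So we can choose a constant $\tau_j\ge1$ such that $h_{\tau_jg_{\D}}$ satisfies $\delta^2\ge g_{\D}/c_0$ on $\partial\D_j$. Let $h_j$ be the compatible harmonic metric on $\D_j$ with this boundary value. It weakly dominates $h_{\D}$ by Proposition~\ref{prop:dom}.

The function $\psi=\log\bigl(g_{\D}/(c_0\delta_{h_j}^2)\bigr)$ is non-positive on $\partial\D_j$. By Proposition~\ref{prop:curv},
\[
\ddb\psi\ge g_{\D}-c_0\delta_{h_j}^2 ,
\]
so $\psi$ is subharmonic on $\{\psi>0\}$. That set is therefore empty. Lemma~\ref{lem:conv} gives a limit with the stated properties.
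\end{proof}

\section{Uniqueness}\label{sec:unique}

\subsection{Uniqueness of complete metrics}

Let $X$ be $\D$ or $\C$. On $\D$, put $g_0=g_{\D}$. On $\C$, let $g_0$ be a smooth metric equal to $(2|z|^2\log^2|z|)^{-1}$ for $|z|\ge2$. In both cases $g_0$ is complete and has curvature $-1$ outside a compact set.

\begin{lemma}\label{lem:schwarz}
A compatible harmonic metric $h$ is complete if and only if $\delta_h^2\ge cg_0$ for some $c>0$.
\end{lemma}
\begin{proof}
Only one direction needs proof, so suppose that $h$ is complete. By Greene--Wu approximation \cite{GW79} (see \cite[Section 3.1]{Miy26}), a continuous conformal metric whose distributional curvature is bounded below is uniformly equivalent to a smooth one with curvature bounded below. Proposition~\ref{prop:curv} thus gives a smooth complete $\tilde g\asymp\delta_h^2$ with $\ddb\log\tilde g\le C\tilde g$.

Put $\phi=g_0/\tilde g$. Outside a compact set, $\Delta_{\tilde g}\log\phi\ge2\phi-2C$. Hence $\Delta_{\tilde g}\phi\ge\phi^2-C'$ on all of $X$, and $\phi$ is bounded by (CY).
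\end{proof}

\begin{theorem}\label{thm:unique}
On $\D$ or $\C$, two complete compatible harmonic metrics of $\KG$ coincide.
\end{theorem}
\begin{proof}
Write $\mathsf h_2=\mathsf h_1\ee^\xi$, and let $h'$ be the midpoint metric $\mathsf h_1\ee^{\xi/2}$. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:schwarz},
\[
\delta_{h'}^2\ge\delta_{h_1}\delta_{h_2}\ge cg_0 .
\]
We have $|\Theta_\mu|^2_{h'}=\ee^{\mu/2}|\Theta_\mu|^2_{h_1}$. Apply \eqref{eq:dist}, and then Lemma~\ref{lem:basic}(c) in an $h'$-unitary frame:
\[
\tfrac12\ddb|\xi|^2\ge\sum_\mu2\mu\sinh(\mu/2)\,|\Theta_\mu|^2_{h'}\ge2c_1|\xi|\sinh(c_1|\xi|/2)\,\delta_{h'}^2\ge c'g_0|\xi|^4 .
\]
By (CY), $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Completeness is preserved in both directions under coverings. By Theorem~\ref{thm:unique}, the metric of Proposition~\ref{prop:exist} on the universal cover is invariant under deck transformations. This gives existence, uniqueness and (i), together with the bound $\delta^2_{h_{\q}}\ge g_X/c_0$.

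For (ii), let $h$ be such a metric. Lift it to $\D$ and move any given point to $0$. Then (E2) gives $|\Theta|_h^2\le Cg_X$ with a uniform constant. By Lemma~\ref{lem:bdd}, $\delta_h^2\ge cg_X$. So $h$ is complete.

For (iii), the metric on $X_j$ satisfies $\delta^2\ge g_{X_j}/c_0\ge g_X/c_0$. By Lemma~\ref{lem:conv}, every subsequence has a further subsequence converging to a complete metric. The limit must be $h_{\q}$.
\end{proof}

\subsection{Weak domination does not imply uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix a root of the Cartan subalgebra $\mathfrak a\subset\fm$. The corresponding $\mathfrak{sl}_2$ is stable under $\sigma$ and $*$. It has a basis consisting of a Hermitian $x'\in\fh$ and elements $f',\,e'=f'^*\in\fm$, with $[x',e']=e'$ and $[e',f']=x'$. Choose a Hermitian $\lambda_0\in\mathfrak a$ on which this root and its negative are the only roots that vanish. Then $\lambda_0+f'$ is regular.

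By Kostant and Rallis \cite{KR71}, every regular element of $\fm$ is conjugate into $S$ under the fixed group of $\sigma$ in $G^{\C}$. Write $\lambda_0+f'=\Ad(k_0)\Theta$ accordingly. We take this constant $\Theta\in S$ as the Higgs field on $X=\{|z|>1\}$.

For $a>0$, the metric
\[
g_a=\frac{a^2}{2|z|^2\sinh^2(a\log|z|)}
\]
has curvature $-1$. Let $h_a$ be the compatible metric represented by $g_a^{-x'/2}k_0$. In this frame the Higgs field is $\lambda_0+g_a^{1/2}f'$, and both sides of the Hitchin equation equal $-g_ax'$. So $h_a$ is harmonic.

Let $b_i$ be the largest eigenvalue of $x'$ on $V_i$. As $z\to\infty$,
\[
|v_i|^2_{h_a}=O\bigl(|z|^{2(1+a)b_i}\bigr),\qquad |v_i|^2_{h_X}\asymp\bigl(|z|\log|z|\bigr)^{2\varpi_i(x)} .
\]
The element $2x'$ is conjugate to a dominant coroot $\check\beta$, so $2b_i=\varpi_i(\check\beta)$. Since $r\ge2$, no simple coroot is dominant. The formula $2x=\sum_{\alpha>0}\check\alpha$ then gives $2\varpi_i(x)\ge2b_i+1$. Thus for all sufficiently small $a$, the metric $h_a$ weakly dominates $h_X$ near infinity. Fix such an $a$.

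For large $j$, solve the Dirichlet problem on $\{1+1/j<|z|<j\}$, with value $h_X$ on the inner circle and $h_a$ on the outer one. The solutions $h_j$ weakly dominate $h_X$ by Proposition~\ref{prop:dom}. By (E2), Lemma~\ref{lem:bdd} and (E3), a subsequence converges to a compatible harmonic metric $h^{(a)}$ which weakly dominates $h_X$.

The subharmonic functions $d(h_j,h_a)^2$ vanish on $|z|=j$ and are uniformly bounded on $|z|=2$. Hence $d(h^{(a)},h_a)$ is bounded on $|z|\ge2$. For $a\neq a'$, the distance $d(h_a,h_{a'})=|x'|\,|\log(g_a/g_{a'})|$ is unbounded there. So the metrics $h^{(a)}$ are pairwise distinct.
\end{proof}

Pulling back to the universal cover gives the same failure of uniqueness on $\D$.

\section{The complex plane}\label{sec:plane}

\subsection{Preliminaries on linear algebra}

If $y\in\fg$ has eigenvalue $\lambda$, put $\dep(y)=(|y|^2-|\lambda|^2)^{1/2}$. After a unitary conjugation, $y=\lambda+y_\fn\in\fb$ and $\dep(y)=|y_\fn|$.

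This quantity is comparable to the distance from $y$ to the normal elements. One inequality is clear. For the other, $[Z,Z^*]=0$ implies $\sum_\alpha\alpha(x)|Z_\alpha|^2=0$. Hence $|Z_\fn|\le C|Z_{\fn^*}|\le C|Z-y|$, and $|y_\fn|\le(C+1)|Z-y|$.

\begin{lemma}\label{lem:gap}
Let $m\in\Omega$, $Y=\pi(m)$ and $\delta=\delta(m)$. The non-zero singular values of $\ad Y$ are at least $\delta\,(2+\dep(Y)/\delta)^{-C}$, where $C$ depends only on $\fg$.
\end{lemma}
\begin{proof}
By scaling, assume that $\delta=1$. Put $\Lambda=2+\dep(Y)$. The two blocks of $\ad Y$ are transposes, so it suffices to bound $\epsilon=|[\xi,Y]|$ from below for a unit vector $\xi\in\fh$.

Let $L\ge2$. Take the smallest radius $\rho$ for which $\max_{|\zeta|\le\rho}\|\ee^{\zeta\ad\xi}\|=L$, and let the maximum be attained at $k=\ee^{\zeta\xi}$. Cauchy's estimate gives $\rho\le CL$. So the path $\ee^{s\zeta\ad\xi}Y$, $s\in[0,1]$, has length at most $CL^2\epsilon$.

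Suppose that $CL^2\epsilon\le1/2$. Then $\delta(km)\ge1/2$ and $\dep(\Ad(k)Y)\le C'\Lambda$. Write $k=k_c\ee^{\xi'/2}$ with $k_c\in H_c$ and $\xi'$ Hermitian, so that $|\xi'|\ge2\log L$. The midpoint $m'=\ee^{\xi'/4}m$ has $\delta(m')\ge1/2$ by Lemma~\ref{lem:basic}(a). With $Y'=\pi(m')$, Lemma~\ref{lem:basic}(c) gives
\[
\dep(Y)^2+\dep(\Ad(k)Y)^2-2\dep(Y')^2=\sum_\mu\bigl(2\cosh(\mu/2)-2\bigr)|Y'_\mu|^2\ge\tfrac14(L^{c_1}-2).
\]
The left side is $O(\Lambda^2)$. This is impossible if $L$ is a sufficiently large fixed power of $\Lambda$. For that $L$ we conclude that $CL^2\epsilon>1/2$.
\end{proof}

Let $V$ be an irreducible module of highest weight $\varpi\ne0$, with unit highest weight vector $v$ and dual covector $v^*$. Put
\[
n_\alpha=\varpi(\check\alpha),\qquad R=\prod_{\alpha>0}\alpha^{n_\alpha},\qquad D=\deg R .
\]
For a regular semisimple element $y=\Ad(n)\lambda\in\fb$, where $n\in N$ and $\lambda\in\ft$, define
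\[
A(y)=R(\lambda)\,v\otimes nv^*\in\operatorname{End}V .
\]
This is $R(\lambda)$ times the projection onto an extremal weight line, so $\tr A(y)=R(\lambda)$. It generalizes the adjugate matrix.

\begin{lemma}\label{lem:A}
The map $A$ extends to a polynomial map on $\fb$ which is non-zero at every regular element. For $y\in\lambda+\fn$,
\begin{equation}\label{eq:upper}
|A(y)|\le C\prod_{\alpha>0}\bigl(|\alpha(\lambda)|+\dep y\bigr)^{n_\alpha}.
\end{equation}
If $y$ is regular and the non-zero singular values of $\ad y$ are at least $\gamma$, then
\begin{equation}\label{eq:lower}
|A(y)|\ge C^{-1}\prod_{\alpha>0}\bigl(|\alpha(\lambda)|+\gamma\bigr)^{n_\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: extension.} Near a generic point of the divisor $\{\alpha(\lambda)=0\}$, we can remove all root components other than the $\alpha$-component by a holomorphic $N$-conjugation, in order of increasing height. This leaves $\lambda+ce_\alpha$ with $c\ne0$, where $e_\alpha$ is a root vector. We have
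\[
\lambda+ce_\alpha=\Ad\bigl(\exp(-ce_\alpha/\alpha(\lambda))\bigr)\lambda ,
\]
so $nv^*$ has a pole of order exactly $n_\alpha$ along the divisor. Thus $A$ is polynomial and does not vanish on any divisor.

Let $w_0\in W$ be the longest element. For regular $y$ we have $A(y)=v\otimes\nu^\vee$, where $\nu^\vee\in V^*$ lies in the line stable under $\fb''=\fb(y,w_0\lambda)$. This is clear for semisimple $y$, and follows in general from (K3). So $\nu^\vee$ is a section of a line bundle on the regular locus of $\fb$. It has no zero divisor, hence no zero.

\emph{Step 2: upper bound.} Put $y_t=y+tx$ and $d=\dep y$. We may assume that $d>0$. Each root excludes only an interval of length at most $2d$, so there is $\rho\in[d,Cd]$ with $|\alpha(\lambda+tx)|\ge d$ for all roots $\alpha$ and all $|t|=\rho$. On this circle, removing root components by height shows that the conjugating element $n$ is bounded. Hence $|A(y_t)|\le C|R(\lambda+tx)|$ there. The maximum principle in $t$ gives \eqref{eq:upper}.

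\emph{Step 3: lower bound.} For $|t|\le c\gamma$ with $c$ small, $y_t$ is regular and the non-zero singular values of $\ad y_t$ are at least $\gamma/2$. Fix such a $t$, and let $\fn''$ be the nilradical of $\fb''_t=\fb(y_t,w_0(\lambda+tx))$. Represent the derivative of $\fb''_t$ with respect to $t$ by $Q\in\fg$ with $Q^*\in\fn''$. Differentiating the defining property of $\fb''_t$ shows that $x+[y_t,Q]$ lies in $\fb''_t$ and has class $w_0x$ modulo $\fn''$. Thus $[y_t,Q]$ has norm at most $2|x|$ modulo $\fn''$.

By regularity, $\ad y_t\colon\fb''_t\to\fn''$ is onto, and its kernel is the whole centralizer of $y_t$. So $Q^*=[y_t,Z]$ for some $Z\in\fb''_t$ with $|Z|\le2|Q|/\gamma$. Since $\kappa(\fn'',\fb''_t)=0$,
\[
|Q|^2=-\kappa([y_t,Q],Z)\le2|x||Z|\le4|x||Q|/\gamma .
\]
Consequently $\partial_t\partial_{\bar t}\log|A(y_t)|^2\le C|Q|^2\le C'/\gamma^2$. It follows that $\log|A(y)|+C$ is at least the mean of $\log|A(y_t)|$ over $|t|=c\gamma$. Since $|A(y_t)|\ge|R(\lambda+tx)|$, Jensen's formula gives \eqref{eq:lower}.
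\end{proof}

By equivariance and (K3), we obtain a holomorphic function $A(y,\lambda)=\nu\otimes\nu^\vee\ne0$ of a regular $y\in\fg$ and an eigenvalue $\lambda$. Here $\nu$ and $\nu^\vee$ span the lines stable under $\fb(y,\lambda)$ and $\fb(y,w_0\lambda)$. The description by projections shows that $A(y,\lambda)$ depends on $\lambda$ only modulo the stabilizer of $\varpi$.

Since $\sigma=-1$ on $\mathfrak a$, there is a unitary map $J\colon V\to V^*$ with $J\circ y=\sigma(y)\circ J$ for $y\in\fg$. It commutes with $\fh$. For $s\in S$ we have $\fb(s,w_0\lambda)=\sigma\fb(s,\lambda)$. Indeed, for regular $\lambda$ the involution $\sigma$ is $-1$ on the centralizer of $s$ by \eqref{eq:inj}, and the general case follows by continuity. So we may write locally $A(\Theta,\lambda)=\nu\otimes J\nu$, and
\begin{equation}\label{eq:square}
|A(\Theta,\lambda)|_h=|\nu|_h^2\qquad\text{for compatible }h .
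\end{equation}

Now let $h$ be any harmonic metric and let $\lambda(z)$ be a local holomorphic eigenvalue. Such eigenvalues exist off a discrete set. Apply \eqref{eq:boch} and \eqref{eq:hw} to $\nu$ and to $\nu^\vee$. This gives
\begin{equation}\label{eq:Asub}
\ddb\log|A(\Theta,\lambda)|_h^2\ge\sum_{\alpha>0}(\varpi,\alpha)|Y_\alpha|^2,
\end{equation}
where $Y\in\lambda+\fn$ represents $\Theta$ in a unitary frame.

\subsection{Growth at infinity}

Fix an $i$-lift $\lambda$ of $\q$ on $\C$ and take $\varpi=\varpi_i$. Then $A=A(\Theta,\lambda)$ is entire and nowhere zero, and $\tr A$ is the function $c_0$ of \eqref{eq:cj}. Let $\M_t$ denote the mean over $|z|=\ee^t$, and put
\[
\mathcal R=\prod_{\alpha>0}\bigl(|\alpha(\lambda)|+|z|^{-1}\bigr)^{n_\alpha},\qquad I(t)=\M_t\log\mathcal R,\qquad I^+=\max(I,0).
\]
Comparing the roots of \eqref{eq:cj} with its coefficients gives $\mathcal R\asymp\max_j|c_j||z|^{-j}$, and $c_D=1$. A transcendental entire function $c$ satisfies $t^{-1}\M_t\log^+|c|\to\infty$. We therefore have a dichotomy:
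\begin{equation}\label{eq:dich}
\begin{aligned}
&\text{if each $c_j$ is a polynomial of degree at most $j$, then $\mathcal R$ is bounded at infinity;}\\
&\text{otherwise }\liminf_{t\to\infty} I(t)/t\ge1 .
\end{aligned}
\end{equation}
Since $\fg$ is simple, the roots with $n_\alpha>0$ span the dual of $\ft$. Hence
\begin{equation}\label{eq:lam}
2+|\lambda|\le C|z|^D\mathcal R\qquad(|z|\ge1).
\end{equation}

\begin{proposition}\label{prop:growth}
Let $h$ be harmonic on $|z|\ge2$. Along some sequence $t\to\infty$,
\[
\M_t\log|A|_h\le I(t)+C\log\bigl(I^+(t)+t\bigr).
\]
If $h$ is also compatible and $\delta_h\ge c/(|z|\log|z|)$, then along the same sequence
\[
\M_t\log|A|_h\ge I(t)-C\log\bigl(I^+(t)+t\bigr).
\]
\end{proposition}
\begin{proof}
Let $d$ denote $\dep\Theta$, computed with $h$. By Lemmas~\ref{lem:gap} and~\ref{lem:A}, we have
\[
|A|_h\le C(2+|z|d)^D\,\mathcal R ,
\]
and, under the extra hypothesis,
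\[
|A|_h\ge C^{-1}(2+|z|d+\log|z|)^{-C}\,\mathcal R .
\]
It therefore suffices to prove that $\M_t\log(2+|z|d)\le C\log(I^++t)$ along a sequence.

Let $A'$ be the map attached to the weight $\varpi_1+\dots+\varpi_r$. For any eigenvalue $\lambda'$ of $\Theta$, put
\[
U=\sum_{w\in W}\log|A'(\Theta,w\lambda')|_h .
\]
This is a well-defined continuous function. By \eqref{eq:Asub}, $\ddb U\ge cd^2$ off a discrete set, and hence everywhere as distributions. Define $T(t)$ by $T''=\M_t(1+|z|^2d^2)$ and $T(1)=T'(1)=0$. Integrating twice, and then using \eqref{eq:upper} and \eqref{eq:lam}, we get for large $t$
\[
T\le C(\M_tU+t^2)\le C'\bigl(I^++t^2+\M_t\log(2+|z|d)\bigr).
\]

A positive increasing $C^1$ function $\phi$ satisfies $\phi'\le\phi^2$ outside a set of finite measure. Applying this to $T$ and $T'$ gives $T''\le T^4$ along a sequence $t\to\infty$. By concavity of the logarithm, $\M_t\log(2+|z|d)\le C\log T$ along that sequence. The last display then gives $T\le C(I^++t^2)$, and the required bound follows.
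\end{proof}

\subsection{Proof of Theorem~\ref{thm:plane}}

The implication (b)$\Rightarrow$(a) is trivial. By \eqref{eq:dich} and \eqref{eq:lam}, an obstructing lift forces $\q$ to be polynomial. This proves the last assertion of the theorem.

\medskip\noindent\emph{(a)$\Rightarrow$(c).}
Suppose that $h$ is harmonic on $\C$ and that $\lambda$ is obstructing. By \eqref{eq:Asub}, $\log|A|_h$ is subharmonic, so its circular means are convex and non-decreasing in $t$. By \eqref{eq:dich} and Proposition~\ref{prop:growth}, they are at most $C\log t$ along a sequence. So they are constant, and $\log|A|_h$ is harmonic.

By \eqref{eq:Asub}, at a generic point $Y_\alpha=0$ whenever $n_\alpha>0$. On this subspace of $\fb$ we have $A(Y)=R(\lambda)\,v\otimes v^*$, because its generic element is conjugate to $\lambda$ by an element of $N$ fixing $v^*$. Since $R(\lambda)=c_0\equiv0$, we get $A=0$. This contradicts Lemma~\ref{lem:A}.

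\medskip\noindent\emph{(c)$\Rightarrow$(b).}
Uniqueness is Theorem~\ref{thm:unique}. Let $h_0$ be a compatible metric on $\C$ which agrees, for $|z|\ge2$, with the complete harmonic metric on $\{|z|>1\}$. Then $E_0=E(h_0)$ is supported in $|z|\le2$, and $\delta_{h_0}\ge c/(|z|\log|z|)$ outside this disc. Let $\mathsf h_j=\mathsf h_0\ee^{\xi_j}$ be harmonic on $\{|z|<j\}$, with $\xi_j=0$ on the boundary. Put $L_j=\sup|\xi_j|$.

If $L_j$ is bounded along a subsequence, (E3) gives a compatible harmonic metric at bounded distance from $h_0$. It is complete by \eqref{eq:distort}. So assume that $L_j\to\infty$. We shall construct an obstructing lift. From now on, norms and $\nabla$ refer to $h_0$.

\emph{Step 1: a limiting direction.} Put $\zeta_j=\xi_j/L_j$. Integrating \eqref{eq:dist} over $\{|z|<j\}$ gives
\[
\int\kappa(\zeta_j,E_0)=\int Q_{L_j}(\zeta_j),\qquad
Q_L(\zeta)=\sum_\mu\frac{1-\ee^{-L\mu}}{\mu}|(\nabla\zeta)_\mu|^2+\sum_\mu\mu(\ee^{L\mu}-1)|\Theta_\mu|^2 ,
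\]
where $\mu$ runs over the eigenvalues of $\ad\zeta$. All coefficients are non-negative and non-decreasing in $L$. Comparison with $Q_1$ bounds $\zeta_j$ in $W^{1,2}_{\mathrm{loc}}$. After passing to a subsequence, $\zeta_j\to\zeta$ weakly in $W^{1,2}_{\mathrm{loc}}$ and almost everywhere.

By \eqref{eq:dist}, $|\zeta_j|^2$ is subharmonic for $|z|>2$ and satisfies $\ddb|\zeta_j|^2\ge-C/L_j$ everywhere. So its maximum, which is $1$, is attained in $|z|\le2$. The mean value inequality then shows that $\zeta\ne0$.

Use weak lower semicontinuity for fixed $L$, and then let $L\to\infty$. The coefficients of $|(\nabla\zeta)_\mu|^2$ for $\mu\le0$, and of $|\Theta_\mu|^2$ for $\mu>0$, tend to infinity. Hence, almost everywhere,
\[
\nabla\zeta\in\bigoplus_{\mu>0}\fg_\mu,\qquad \Theta\in\fp:=\bigoplus_{\mu\le0}\fg_\mu ,
\]
and
\begin{equation}\label{eq:UY}
\int Q_\infty\le\int\kappa(\zeta,E_0),\qquad Q_\infty=\sum_{\mu>0}\frac{|(\nabla\zeta)_\mu|^2}{\mu}+\sum_{\mu<0}|\mu||\Theta_\mu|^2 .
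\end{equation}

\emph{Step 2: regularity.} Both $\nabla\zeta$ and $\bar\partial\zeta=(\nabla\zeta)^*$ lie in $[\zeta,\fg]$. So all invariant polynomials of $\zeta$ are constant. Thus $-\zeta$ is conjugate to a fixed element of $\ft$ which is dual to $\sum a_i\varpi_i$, with $a_i\ge0$ not all zero.

Let $a_i>0$. The lowest eigenspace of $\zeta$ in $V_i$ is a $\fp$-stable line. Choose a Borel subalgebra $\fb(\Theta,\lambda)\subset\fp$. The class $\lambda_i$ of $\lambda$ in $\ft/W_i$ is a smooth function of $(\zeta,\Theta)$. So $\lambda_i$ is a locally bounded $W^{1,2}_{\mathrm{loc}}$ lift of $\q$.

Off a discrete set, the lifts of $\q$ locally form finitely many disjoint holomorphic graphs. A $W^{1,2}$ function cannot jump between them. By the removable singularity theorem, $\lambda_i$ is therefore a holomorphic $i$-lift. The line above is the image of $A_i=A(\Theta,\lambda_i)$, so it is a holomorphic subbundle. These lines determine $\fp$ and hence $\zeta$. In particular $\zeta$ is smooth.

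Write $A_i=\nu_i\otimes J\nu_i$ locally. The vectors $\nu_i$ and $J\nu_i$ are eigenvectors of $\zeta\in\fh$ with the same non-zero eigenvalue. Their pairing therefore vanishes. That is, $c_0=\tr A_i\equiv0$ for the lift $\lambda_i$.

\emph{Step 3: the degree inequality.} For every $Z\in\fg$,
\[
\sum_ia_i\frac{\langle Z\nu_i,\nu_i\rangle}{|\nu_i|^2}=-\kappa(\zeta,Z).
\]
Write $\nabla\zeta=[\beta,\zeta]$ with $\beta\in\bigoplus_{\mu>0}\fg_\mu$. Differentiating the eigenvector equation gives $(\nabla\nu_i)^\perp=\beta\nu_i$. Also $\beta^*\nu_i=0$. Take $Z=E_0+[\Theta,\Theta^{*h_0}]$ and then $Z=[\beta^*,\beta]$. By \eqref{eq:boch} and \eqref{eq:square},
\[
\sum_ia_i\,\ddb\log|A_i|=-\kappa(\zeta,E_0)+Q_\infty .
\]
Each $\log|A_i|$ is subharmonic for $|z|>2$. By \eqref{eq:UY}, some $i$ with $a_i>0$ satisfies $\int_{\C}\ddb\log|A_i|\le0$. For this $i$, the mean $\M_t\log|A_i|$ is non-increasing for large $t$. The lower bound in Proposition~\ref{prop:growth} gives $\liminf I(t)/t\le0$. By \eqref{eq:dich}, the lift $\lambda_i$ is obstructing. This contradicts (c). \qed

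\section{Applications}\label{sec:app}

\subsection{The remaining surfaces}

\begin{corollary}\label{cor:other}
Let $X$ be $\C^*$ or a torus. If $\q$ is translation invariant and $\theta(\q)$ is not semisimple, then $\KG$ has no harmonic metric. In every other case it has a unique complete compatible harmonic metric. On $\mathbb P^1$ there is no harmonic metric.
\end{corollary}
Here translation invariance on $\C^*$ means that $\q$ is constant in the frame $dz/z$.
\begin{proof}
Pull back to the universal cover $\C$. By uniqueness, a complete metric there descends to $X$. A non-constant periodic $\q$ is not polynomial, so Theorem~\ref{thm:plane} applies. A constant $\q$ has only constant lifts. One of them is obstructing exactly when some root vanishes on the eigenvalue, that is, when the regular element $\Theta$ is not semisimple. On $\mathbb P^1$ we have $\q=0$, which is already obstructed on $\C$.
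\end{proof}

\subsection{Energy domination}

A compatible harmonic metric defines an equivariant harmonic map from the universal cover of $X$ to the symmetric space of $G$. With the normalization by the Killing form used in \cite{Ma24}, its energy density with respect to $g_X$ is $\mathcal E=|\Theta|_h^2/g_X$.

\begin{theorem}\label{thm:energy}
Let $X$ be hyperbolic and let $h$ be a compatible harmonic metric which weakly dominates $h_X$. Then
\[
\mathcal E\ge|x|^2=\frac13\sum_{i=1}^r m_i(m_i+1)(2m_i+1).
\]
Equality at one point forces $\q=0$ and $h=h_X$.
\end{theorem}
\begin{proof}
Since $u=\sum u_i\check\alpha_i$ with $u_i\le0$, we have $\kappa(x,u)\le0$, with equality only if $u=0$. By \eqref{eq:Y} and \eqref{eq:fi},
\[
\mathcal E\ge\sum_i|f_i|^2\ee^{-\alpha_i(u)}\ge\sum_i|f_i|^2\bigl(1-\alpha_i(u)\bigr)=|x|^2-\kappa(x,u)\ge|x|^2 .
\]
Suppose that equality holds at a point, so that $u=0$ there. Weak domination gives $\alpha_i(u)\ge2u_i$, and \eqref{eq:toda} yields
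\[
\ddb u_i\ge\varpi_i(x)\,g_X\,(1-\ee^{-2u_i}).
\]
By the strong maximum principle, $u\equiv0$.

Now \eqref{eq:toda} shows that $y\in\ft$ and that each line $\C v_i$ is parallel. Hence the curvature $[Y,Y^*]$ lies in $\fb$. Its component in the negative root spaces is $g_X^{1/2}[f,y^*]$, so $y=0$. Thus $\Ad(n)\Theta=f$. By (K2), $\Theta=f$ and $n=1$.
\end{proof}

On a closed surface every compatible harmonic metric is complete, so it weakly dominates $h_X$ by Theorem~\ref{thm:main}. The bound and its rigidity statement therefore hold for the harmonic map of every Hitchin representation into every split real simple group.

\begin{thebibliography}{Moc20}
\bibitem[CY75]{CY75} S.-Y. Cheng and S.-T. Yau, Differential equations on Riemannian manifolds and their geometric applications, \emph{Comm. Pure Appl. Math.} 28 (1975), 333--354.
\bibitem[DG02]{DG02} R. Donagi and D. Gaitsgory, The gerbe of Higgs bundles, \emph{Transform. Groups} 7 (2002), 109--153.
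\bibitem[Don92]{Don92} S. K. Donaldson, Boundary value problems for Yang--Mills fields, \emph{J. Geom. Phys.} 8 (1992), 89--122.
\bibitem[Fuj24]{Fuj24} H. Fujioka, Harmonic metrics for Higgs bundles of rank 3 in the Hitchin section, \emph{SIGMA} 20 (2024), 111.
\bibitem[GW79]{GW79} R. E. Greene and H. Wu, $C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions, \emph{Ann. Sci. \'Ecole Norm. Sup.} 12 (1979), 47--84.
\bibitem[Hit87]{Hit87} N. J. Hitchin, The self-duality equations on a Riemann surface, \emph{Proc. London Math. Soc.} 55 (1987), 59--126.
\bibitem[Hit92]{Hit92} N. J. Hitchin, Lie groups and Teichm\"uller space, \emph{Topology} 31 (1992), 449--473.
\bibitem[JP00]{JP00} M. Jarnicki and P. Pflug, \emph{Extension of Holomorphic Functions}, de Gruyter, 2000.
\bibitem[KN79]{KN79} G. Kempf and L. Ness, The length of vectors in representation spaces, \emph{Lecture Notes in Math.} 732 (1979), 233--243.
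\bibitem[Kos63]{Kos63} B. Kostant, Lie group representations on polynomial rings, \emph{Amer. J. Math.} 85 (1963), 327--404.
\bibitem[Kos78]{Kos78} B. Kostant, On Whittaker vectors and representation theory, \emph{Invent. Math.} 48 (1978), 101--184.
\bibitem[KR71]{KR71} B. Kostant and S. Rallis, Orbits and representations associated with symmetric spaces, \emph{Amer. J. Math.} 93 (1971), 753--809.
\bibitem[Li19]{Li19} Q. Li, Harmonic maps for Hitchin representations, \emph{Geom. Funct. Anal.} 29 (2019), 539--560.
\bibitem[LM23]{LM23} Q. Li and T. Mochizuki, Harmonic metrics of generically regular semisimple Higgs bundles on noncompact Riemann surfaces, \emph{Tunis. J. Math.} 5 (2023), 663--711.
\bibitem[LM24]{LM24} Q. Li and T. Mochizuki, Higgs bundles in the Hitchin section over non-compact hyperbolic surfaces, \emph{Proc. Lond. Math. Soc.} 129 (2024), e70008.
\bibitem[LM25]{LM25} Q. Li and T. Mochizuki, Complete solutions of Toda equations and cyclic Higgs bundles over non-compact surfaces, \emph{Int. Math. Res. Not.} (2025), rnaf081.
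\bibitem[Ma24]{Ma24} W. Ma, Harmonic metrics of $\mathrm{SO}_0(n,n)$-Higgs bundles in the Hitchin section on non-compact hyperbolic surfaces, arXiv:2408.15278.
\bibitem[Miy26]{Miy26} N. Miyatake, Complete solutions and subharmonic functions, arXiv:2610.23441.
\bibitem[Moc16]{Moc16} T. Mochizuki, Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces, \emph{J. Topol.} 9 (2016), 1021--1073.
\bibitem[Moc20]{Moc20} T. Mochizuki, Kobayashi--Hitchin correspondence for analytically stable bundles, \emph{Trans. Amer. Math. Soc.} 373 (2020), 551--596.
\bibitem[Sim88]{Sim88} C. T. Simpson, Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization, \emph{J. Amer. Math. Soc.} 1 (1988), 867--918.
\bibitem[UY86]{UY86} K. Uhlenbeck and S.-T. Yau, On the existence of Hermitian--Yang--Mills connections in stable vector bundles, \emph{Comm. Pure Appl. Math.} 39 (1986), S257--S293.
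\bibitem[Wan92]{Wan92} T. Y. H. Wan, Constant mean curvature surface, harmonic maps, and universal Teichm\"uller space, \emph{J. Differential Geom.} 35 (1992), 643--657.
\bibitem[WA94]{WA94} T. Y. H. Wan and T. K. K. Au, Parabolic constant mean curvature spacelike surfaces, \emph{Proc. Amer. Math. Soc.} 120 (1994), 559--564.
\end{thebibliography}
\end{document}
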